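\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Measure density and $(p,q)$-extension]{The measure density condition for Sobolev $(p,q)$-extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a bounded Sobolev $(p,q)$-extension domain with $n-1<q<p$ satisfies the measure density condition with respect to a weight in $L^{p/(p-q)}$. This condition characterizes $(p,q)$-extension for Haj\l asz spaces, and hence for Sobolev spaces whenever $W^{1,p}=M^{1,p}$. For $1<q\le n-1$, a capacitary version determines the critical value of $p$. We also find all $1<q<p$ for which Haj\l asz $(p,q)$-extension forces the boundary to have volume zero.
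\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain and let $1<q\le p<\infty$. We call $\Omega$ a Sobolev $(p,q)$-extension domain if there is a bounded extension operator from $W^{1,p}(\Omega)$ to $W^{1,q}(\R^n)$. If there is one on the smaller Haj\l asz space $M^{1,p}(\Omega)$, we call $\Omega$ a Haj\l asz $(p,q)$-extension domain. For $q=p$, both notions are governed by the measure density condition
\begin{equation}\label{md}
|B(x,r)\cap\Omega|\ge\delta r^n,\qquad x\in\overline\Omega,\quad 0<r\le1 .
\end{equation}
Haj\l asz, Koskela and Tuominen \cite{HKTa,HKTb} proved that Haj\l asz extension is then equivalent to \eqref{md}, that Sobolev extension is equivalent to \eqref{md} together with $W^{1,p}(\Omega)=M^{1,p}(\Omega)$, and that the operators may be chosen linear.

For $q<p$, the cusps of Maz'ya and Poborchi \cite{MP} show that \eqref{md} is no longer necessary. Several substitutes have been found. Ukhlov \cite{U} obtained the estimate
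\begin{equation}\label{ukh}
\Phi(B(x,r))^{p-q}\,|B(x,r)\cap\Omega|^q\ge\delta r^{np}
\end{equation}
for $q>n$, where $\Phi$ is a set function generated by the extension operator. Koskela, Ukhlov and Zhu \cite{KUZ} gave a capacitary version for all $q$ and showed that $|\partial\Omega|=0$ if $q>n-1$. Koskela and Mishra \cite{KM} proved that $|B(x,r)\cap\Omega|\ge\delta r^s$ and $|\partial\Omega|=0$ if $p<q^*$, where $q^*=nq/(n-q)$ for $q<n$ and $q^*=\infty$ otherwise. Alvarado and Mishra \cite{AM} carried this over to Haj\l asz extension in metric spaces. These results are necessary conditions only, and they do not produce extensions.

We give a substitute for \eqref{md} that has a converse. Call an integrable function $f\ge0$ on $\Omega$ a \emph{volume weight} if
\begin{equation}\label{vw}
\int_{B(x,r)\cap\Omega}f\ge r^n,\qquad x\in\overline\Omega,\quad 0<r\le1 .
\end{equation}
Thus \eqref{md} asks for a bounded volume weight. There is a canonical candidate for $f$. Let $\ell_0$ be the largest power of two not exceeding $\min\{1,\diam\Omega/(10\sqrt n)\}$, let $\cD$ consist of the half-open dyadic cubes of side length at most $\ell_0$ that meet $\Omega$, and set
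\[
D(x)=\sup\Big\{\frac{|Q|}{|3Q\cap\Omega|}:\ Q\in\cD,\ x\in3Q\Big\},\qquad x\in\Omega .
\]

\begin{theorem}\label{T1}
Let $\Omega\subset\R^n$ be a bounded domain and let $n-1<q<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is a Haj\l asz $(p,q)$-extension domain.
\item[(b)] There is a volume weight in $L^{p/(p-q)}(\Omega)$.
\item[(c)] $D\in L^{p/(p-q)}(\Omega)$.
\item[(d)] There is a bounded linear extension operator $M^{1,p}(\Omega)\to W^{1,q}(\R^n)$.
\end{enumerate}
The least norm of an extension operator on $M^{1,p}(\Omega)$ is comparable to $\|D\|_{p/(p-q)}^{1/q}$, with constants depending only on $n,p,q$ and $\diam\Omega$.

Every Sobolev $(p,q)$-extension domain satisfies \textup{(a)--(d)}. If $W^{1,p}(\Omega)=M^{1,p}(\Omega)$, then each of these conditions is equivalent to Sobolev $(p,q)$-extension.
\end{theorem}

In the plane, this covers all $1<q<p<\infty$. The identity $W^{1,p}(\Omega)=M^{1,p}(\Omega)$ holds if Lebesgue measure restricted to $\Omega$ is doubling and supports a Poincar\'e inequality with an exponent less than $p$ \cite{HK}. It also holds for outward cusps of arbitrary profile \cite{EKMZ}. For instance, on $\{0<x_1<1,\ |x'|<x_1^\sigma\}$ with $\sigma>1$, the function $D$ is comparable to $x_1^{(1-\sigma)(n-1)}$, and (c) becomes the Maz'ya--Poborchi condition $q<np/(1+\sigma(n-1))$. By H\"older's inequality, (b) implies \eqref{ukh} with the absolutely continuous set function $\Phi(U)=\int_{U\cap\Omega}f^{p/(p-q)}$.

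When $q\le n-1$, segments have zero Sobolev capacity $C_q$, and thin parts of $\Omega$ are cheaper to extend from. We call an integrable $f\ge0$ a \emph{capacity weight} if
\begin{equation}\label{cw}
\int_{B(x,2r)\cap\Omega}f\ge r^q\,C_q(B(x,r)\cap\Omega),\qquad x\in\overline\Omega,\quad 0<r\le1 .
\end{equation}

\begin{theorem}\label{T2}
Let $\Omega\subset\R^n$ be a bounded domain, $1<q\le n-1$ and $q<p<\infty$.
\begin{enumerate}
\item[(a)] If $\Omega$ is a Sobolev or Haj\l asz $(p,q)$-extension domain, then there is a capacity weight in $L^{p/(p-q)}(\Omega)$. If moreover $p<q^*$, then $D\in L^{pq/(n(p-q))}(\Omega)$.
\item[(b)] If there is a capacity weight $f\in L^{p/(p-q)}(\Omega)$, then $\Omega$ is a Haj\l asz $(p_1,q)$-extension domain for every $p_1>p$. One may take $p_1=p$ if
\begin{equation}\label{log}
\int_Af\le C|A|^{q/p}\log^{-q}(e+1/|A|)\quad\text{for all measurable }A\subset\Omega .
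\end{equation}
\end{enumerate}
\end{theorem}

For extension with an arbitrarily small loss, we obtain a full counterpart of the theorem of Haj\l asz, Koskela and Tuominen.

\begin{corollary}\label{C}
Let $1<p<\infty$. A bounded domain $\Omega$ is a Sobolev $(p,q)$-extension domain for all $1<q<p$ if and only if $W^{1,p}(\Omega)\subset M^{1,q}(\Omega)$ for all $1<q<p$ and $D$ is integrable to every finite power. In this case one linear operator serves for all these $q$.
\end{corollary}

The existence of a volume weight gives $|\partial\Omega|=0$ at once, by Lebesgue's differentiation theorem. Combined with the sufficiency of \eqref{log}, this settles the question of the volume of the boundary for Haj\l asz spaces.

\begin{theorem}\label{T3}
Let $1<q<p<\infty$. All bounded Haj\l asz $(p,q)$-extension domains in $\R^n$ satisfy $|\partial\Omega|=0$ if and only if $q>n-1$ or $p<q^*$.
\end{theorem}

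The sufficiency of $p<q^*$ is due to \cite{AM}, following \cite{KM}. Theorem \ref{T3} shows that for $q\le n-1$ the result of \cite{AM} fails already at $p=q^*$. The earlier examples, from \cite{KUZ}, require $q<n-1$ and larger $p$.

Some cases remain outside our results. We do not treat $q=1$, and we do not decide the case $p_1=p$ of Theorem \ref{T2}(b) without \eqref{log}. For a fixed pair $(p,q)$, we do not characterize Sobolev extension when $W^{1,p}(\Omega)\ne M^{1,p}(\Omega)$. In particular, the domain constructed for Theorem \ref{T3} is not claimed to be a Sobolev extension domain.

The main difficulty is to produce the weight. The set function $\Phi$ adds up contributions of disjoint sets, whereas the integrability of $D$ involves nested cubes of all sizes. An extension could conceivably use the same energy for many such cubes. To exclude this, we encode the cut-off functions of all the cubes in a single map into a Hilbert space, extend this map by means of random signs, and decode the extension by Ball's theorem on Lipschitz maps into $\ell^s$. The result is one extension for each cube, with summable energies. The converse statements are proved by Whitney decompositions. The example is a string of beads of infinite length that is dense in a cube.

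\section{Preliminaries}

We write $a\lesssim b$ if $a\le Cb$. Unless other parameters are present, $C$ depends only on $n,p,q$ and $\diam\Omega$. The side length and the center of a cube $Q$ are $\ell(Q)$ and $x_Q$. We put
\[
t=\frac p{p-q},\qquad \mu(A)=|A\cap\Omega|,\qquad \nu(A)=\int_{A\cap\Omega}f,
\]
where $f$ is the weight under discussion.

\begin{definition}
A measurable function $g\ge0$ is a Haj\l asz gradient of $u$ on $\Omega$ if
\begin{equation}\label{haj}
|u(x)-u(y)|\le|x-y|(g(x)+g(y))
\end{equation}
for all $x,y\in\Omega$ outside a null set. The norm of $M^{1,p}(\Omega)$ is $\|u\|_p+\inf_g\|g\|_p$. An extension operator $E$ has norm at most $K$ if $Eu|_\Omega=u$ and $\|Eu\|_{W^{1,q}(\R^n)}\le K\|u\|$ for all $u$. It need not be linear.
\end{definition}

Replacing $g$ by $g+|u|$, we may always assume that $|u|\le g$. By \cite{H}, $M^{1,p}(\Omega)$ is a Banach space in which Lipschitz functions are dense, $|\nabla u|\lesssim g$ almost everywhere, and $M^{1,q}(\R^n)=W^{1,q}(\R^n)$ for $q>1$. Hence Sobolev $(p,q)$-extension implies Haj\l asz $(p,q)$-extension. By the closed graph theorem, the converse holds if $W^{1,p}(\Omega)=M^{1,p}(\Omega)$.

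\begin{definition}
The capacity $C_q(A)$ of $A\subset\R^n$ is the infimum of $\|\varphi\|^q_{W^{1,q}(\R^n)}$ over all $\varphi$ such that $\varphi\ge1$ almost everywhere in a neighborhood of $A$.
\end{definition}

This is an outer measure. For $q<n$ we have $|A|^{1-q/n}\lesssim C_q(A)$, and $C_q(B(x,r))\lesssim r^{n-q}$ if $r\le1$. For $1<q\le n-1$, a segment has neighborhoods of arbitrarily small capacity. See \cite[Chapter 2]{HKM}. We need two further known results.

\smallskip
\noindent\textbf{Capacity of a pair of continua} (\cite{HeK}, see also \cite[Section 2]{KUZ}). Let $q>n-1$, and let $\Gamma_0,\Gamma_1$ be continua of diameter at least $cr$ in a ball of radius $r$. If $\varphi\in W^{1,q}(\R^n)$ equals $i$ almost everywhere near $\Gamma_i$ for $i=0,1$, then
\begin{equation}\label{loew}
\int_{\R^n}|\nabla\varphi|^q\ge C(n,q,c)^{-1}r^{n-q}.
\end{equation}

\noindent\textbf{Ball's extension theorem} \cite{Ball}. Let $1<s\le2$. Every $L$-Lipschitz map from a subset of a Hilbert space into a finite-dimensional $\ell^s$-space extends to a $C(s)L$-Lipschitz map on the whole Hilbert space.

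\smallskip
We treat the two kinds of weights together. In the \emph{volume case} we set $w(Q)=|Q|$ and $w(B(x,r))=r^n$. In the \emph{capacity case}, where $1<q\le n-1$, we set $w(Q)=\ell(Q)^qC_q(Q\cap\Omega)$ and $w(B(x,r))=r^qC_q(B(x,r)\cap\Omega)$. In both cases $w(Q)>0$ for $Q\in\cD$.

\begin{lemma}\label{dil}
Fix $\Lambda\ge2$ and $0<r_0\le1$. For an integrable $f\ge0$, the following are quantitatively equivalent.
\begin{enumerate}
\item[(i)] A constant multiple of $f$ is a weight.
\item[(ii)] $w(Q)\lesssim\nu(\Lambda Q)$ for all $Q\in\cD$.
\item[(iii)] $w(B(x,r))\lesssim\nu(B(x,\Lambda r))$ for all $x\in\overline\Omega$ and $0<r\le r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each condition bounds $w(S)$, for a cube or a ball $S$, by the measure of a fixed dilate $S'$ of $S$. (For \eqref{vw}, take $S=B(x,r/2)$.) To deduce one condition from another, cover $S\cap\Omega$ by a bounded number of cubes of $\cD$, or balls centered in $\Omega$, whose size is a small fixed fraction of that of $S$. Their dilates then lie in $S'$. In the capacity case, use the subadditivity of $C_q$. In the volume case, a single member of the cover suffices.
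\end{proof}

Since $\mu$ need not be doubling, we use the following standard device, cf.\ \cite{LN}.

\begin{lemma}\label{lat}
Let $\Lambda$ be an odd positive integer. The dyadic cubes split into $\Lambda^n$ classes so that, within a class, any two of the cubes $\Lambda Q$ are nested or disjoint. Consequently, the operator
\[
Mg(x)=\sup_{Q\in\cD,\ x\in3Q}\frac1{\mu(3Q)}\int_{3Q}|g|\,d\mu
\]
is bounded on $L^\tau(\Omega)$ for each $\tau>1$, with norm at most $C(n,\tau)$.
\end{lemma}

\begin{proof}
By taking products, it suffices to prove the first claim for $n=1$. Write $\Lambda Q=2^{-j}[a,a+\Lambda)$ with $a\in\mathbb Z$, and assign to $Q$ the residue $2^{-j}a$ modulo $\Lambda$. For each $j$, the intervals $\Lambda Q$ of one class tile the line, and their halves belong to the same class. This proves the first claim. It follows that $M$ is dominated by $3^n$ dyadic maximal operators with respect to $\mu$.
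\end{proof}

\section{Auxiliary Lemmas}

In the first two lemmas we fix a finite family $\cG\subset\cD$ such that any two of the cubes $3Q$, $Q\in\cG$, are nested or disjoint. We also fix $\theta>1$ and numbers $\lambda_Q>0$ with
\begin{equation}\label{lac}
\max\{\lambda_P/\lambda_Q,\lambda_Q/\lambda_P\}\ge\theta\quad\text{whenever }P\ne Q\text{ and }5P\cap5Q\ne\emptyset .
\end{equation}
Constants may depend on $\theta$, but not on $\cG$ or the $\lambda_Q$. Set
\[
h_Q=\lambda_Q\ell(Q),\qquad G=\sum_{Q\in\cG}\lambda_Q\chi_{5Q}.
\]
Choose $C/\ell(Q)$-Lipschitz functions $\psi_Q,\eta_Q:\R^n\to[0,1]$ such that $\psi_Q=1$ on $2Q$, $\psi_Q=0$ off $3Q$, $\eta_Q=1$ on $3Q$ and $\eta_Q=0$ off $5Q$. The coefficients in the next proof are in the spirit of Bourgain's embedding of trees into Hilbert space \cite{Bou}.

\begin{lemma}\label{embed}
Let $1<s\le2$. There is a map $U$ from $\R^n$ into a Euclidean space $\R^N$ such that
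\begin{equation}\label{lower}
\Big(\sum_{Q\in\cG}h_Q^s|\psi_Q(x)-\psi_Q(y)|^s\Big)^{1/s}\lesssim|U(x)-U(y)|,\qquad x,y\in\R^n ,
\end{equation}
and
\begin{equation}\label{form}
U=\sum_{Q\in\cG}\sum_{i=0}^na_{Q,i}\,e_{Q,i}.
\end{equation}
Here the vectors $e_{Q,i}\in\R^N$ satisfy $|e_{Q,i}|\le C$, and each scalar function $a_{Q,i}$ vanishes off $5Q$, is bounded by $C\lambda_Q$ and is $C\lambda_Q$-Lipschitz. The constants depend only on $n,s$ and $\theta$.
\end{lemma}

\begin{proof}
Since $s>1$, there is $\alpha\in(1/2,1)$ with $\beta:=3/2-\alpha>1/s$. Call $\lfloor\log_2h_Q\rfloor$ the rank of $Q$. For $P,Q\in\cG$, write $Q\preceq P$ if $P$ and $Q$ have the same rank and $3Q\subset3P$. In this case let $d(P,Q)\ge1$ be the number of $R\in\cG$ with $Q\preceq R\preceq P$. Define $U=(X_P,Y_P,Z_P)_{P\in\cG}$ by
\[
X_P=\sum_{Q\preceq P}d(P,Q)^{-\alpha}h_Q\eta_Q,\qquad Y_P=h_P\eta_P,\qquad Z_P(x)=\lambda_P\eta_P(x)(x-x_P).
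\]
For fixed $Q$, the cubes $P\succeq Q$ form a chain, so the integers $d(P,Q)$ are distinct. As $2\alpha>1$, we get \eqref{form} with $a_{Q,0}=h_Q\eta_Q$ and with $a_{Q,1},\dots,a_{Q,n}$ the components of $Z_Q$.

Fix $x,y$ and put $\Delta=|U(x)-U(y)|$. By symmetry, it suffices to estimate the part of the sum in \eqref{lower} that comes from the cubes with $x\in3Q$.

\emph{Case 1: the cubes with $x\in3Q$ and $y\in5Q$.} Each contributes at most $(C\lambda_Q|x-y|)^s$. Let $P$ be the one with the largest $\lambda_P$. By \eqref{lac}, their total contribution is $\lesssim(\lambda_P|x-y|)^s$. Since $\eta_P(x)=1$,
\[
\lambda_P(x-y)=Z_P(x)-Z_P(y)-\big(Y_P(x)-Y_P(y)\big)\frac{y-x_P}{\ell(P)} .
\]
Because $y\in5P$, this gives $\lambda_P|x-y|\lesssim\Delta$.

\emph{Case 2: the cubes with $x\in3Q$ and $y\notin5Q$.} Those of rank $k$ form a chain $P_1\preceq\dots\preceq P_{N_k}$. If $R\preceq P_i$, then $5R\subset5P_i$, and so $y\notin5R$. This has two consequences. First, $X_{P_i}(y)=0$. Second, every $R$ with $P_j\preceq R\preceq P_i$ belongs to the chain, so that $d(P_i,P_j)=i-j+1$. All terms of $X_{P_i}$ are nonnegative, and hence
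\[
X_{P_i}(x)\ge2^k\sum_{j=1}^i(i-j+1)^{-\alpha}\ge2^ki^{1-\alpha}.
\]
Summing the squares over $i$ yields $2^kN_k^\beta\le C\Delta$. In particular $N_k=0$ unless $2^k\le C\Delta$. As $s>1/\beta$, the total contribution in this case is at most
\[
\sum_kN_k2^{(k+1)s}\lesssim\sum_{2^k\le C\Delta}(2^{-k}\Delta)^{1/\beta}2^{ks}\lesssim\Delta^s .\qedhere
\]
\end{proof}

\begin{lemma}\label{simul}
Let $1<q<p$, and suppose that there is an extension operator $M^{1,p}(\Omega)\to W^{1,q}(\R^n)$ of norm at most $K$. Then there are $\varphi_Q\in W^{1,q}(\R^n)$, $Q\in\cG$, with $\varphi_Q=\psi_Q$ almost everywhere in $\Omega$ and
\[
\sum_{Q\in\cG}h_Q^q\|\varphi_Q\|^q_{W^{1,q}(\R^n)}\lesssim K^q\|G\|^q_{L^p(\Omega)} .
\]
\end{lemma}

\begin{proof}
Take $U$ from Lemma \ref{embed} with $s=\min\{q,2\}$. Let $\varepsilon$ be uniformly distributed on $\{-1,1\}^N$, and denote expectation by $\mathbb E$. By \eqref{form}, the function
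\[
g_\varepsilon=C\sum_{Q,i}|\langle\varepsilon,e_{Q,i}\rangle|\,\lambda_Q\chi_{5Q}
\]
is a Haj\l asz gradient of $u_\varepsilon=\langle\varepsilon,U\rangle$, and $|u_\varepsilon|\le g_\varepsilon$. The inequalities of Minkowski and Khintchine give $(\mathbb Eg_\varepsilon^p)^{1/p}\lesssim G$ pointwise. Thus the extensions $v_\varepsilon$ of $u_\varepsilon|_\Omega$ satisfy
\[
\mathbb E\|v_\varepsilon\|^q_{W^{1,q}(\R^n)}\lesssim K^q\|G\|_{L^p(\Omega)}^q .
\]
The map $V=\mathbb E[v_\varepsilon\,\varepsilon]:\R^n\to\R^N$ equals $U$ almost everywhere in $\Omega$. For any scalar function $b(\varepsilon)$, the inequalities of H\"older and Khintchine give
\[
|\mathbb E[b\,\varepsilon]|=\sup_{|e|=1}\mathbb E[b\,\langle\varepsilon,e\rangle]\le C(q)(\mathbb E|b|^q)^{1/q}.
\]
Applying this to $v_\varepsilon(x)$ and $\partial_jv_\varepsilon(x)$, we obtain
\begin{equation}\label{V}
\int_{\R^n}\Big(|V|^q+\sum_{j=1}^n|\partial_jV|^q\Big)\lesssim K^q\|G\|^q_{L^p(\Omega)} .
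\end{equation}

By \eqref{lower}, the rule $U(x)\mapsto(h_Q\psi_Q(x))_{Q}$ defines a $C$-Lipschitz map from $U(\R^n)$ to $\ell^s(\cG)$. It sends $0$ to $0$, as one sees by taking $x$ far away. By Ball's theorem it has a $C$-Lipschitz extension $F=(F_Q)_Q:\R^N\to\ell^s(\cG)$. Since $s\le q$, the map $F$ is also $C$-Lipschitz into $\ell^q(\cG)$. Set $\varphi_Q=h_Q^{-1}F_Q\circ V$. Then $\varphi_Q=\psi_Q$ almost everywhere in $\Omega$. By absolute continuity on lines,
\[
\sum_Qh_Q^q|\varphi_Q|^q\lesssim|V|^q\quad\text{and}\quad\sum_Qh_Q^q|\partial_j\varphi_Q|^q\lesssim|\partial_jV|^q
\]
almost everywhere. The claim follows from \eqref{V}.
\end{proof}

We can now produce the weight.

\begin{lemma}\label{nec}
Let $1<q<p$, and suppose that there is an extension operator $M^{1,p}(\Omega)\to W^{1,q}(\R^n)$ of norm at most $K$. Then there is $f$ with $\|f\|_t\lesssim K^q$ which is a volume weight if $q>n-1$ and a capacity weight if $q\le n-1$.
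\end{lemma}

\begin{proof}
With the corresponding choice of $w$, put $a_Q=w(Q)/\mu(5Q)$ and $f=\sup_{Q\in\cD}a_Q\chi_{5Q}$. Then $w(Q)\le\nu(5Q)$. By Lemma \ref{dil}, it suffices to show that $\|f\|_t\lesssim K^q$. By monotone convergence and Lemma \ref{lat}, we may restrict the supremum to a finite family in which the cubes $3Q$ are pairwise nested or disjoint, and so are the cubes $5Q$.

Go through this family in order of decreasing side length. Keep $Q$ if $a_Q>2a_P$ for each previously kept $P$ with $5Q\subset5P$. Let $\cG$ consist of the kept cubes. Then $f\le2\max_{\cG}a_Q\chi_{5Q}$, and so
\[
\int_\Omega f^t\lesssim S:=\sum_{Q\in\cG}a_Q^t\,\mu(5Q).
\]
The numbers $\lambda_Q=a_Q^{1/(p-q)}$ satisfy \eqref{lac} with $\theta=2^{1/(p-q)}$, and
\[
S=\sum_{\cG}\lambda_Q^p\,\mu(5Q)=\sum_{\cG}\lambda_Q^q\,w(Q).
\]
By \eqref{lac} we have $G\lesssim\max_\cG\lambda_Q\chi_{5Q}$, whence $\|G\|_{L^p(\Omega)}^p\lesssim S$.

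We claim that the functions from Lemma \ref{simul} satisfy
\begin{equation}\label{wphi}
w(Q)\lesssim\ell(Q)^q\|\varphi_Q\|^q_{W^{1,q}(\R^n)} .
\end{equation}
For $q\le n-1$ this holds because $\varphi_Q=1$ almost everywhere in $2Q\cap\Omega$, which is a neighborhood of $Q\cap\Omega$. Let $q>n-1$. By the choice of $\ell_0$, there is a path in $\Omega$ from $Q$ to the complement of $5Q$. It contains continua $\Gamma_1\subset\overline{\frac32Q}$ and $\Gamma_0\subset\overline{5Q\setminus4Q}$ of diameter at least $\ell(Q)/4$. As $\Omega$ is open, $\varphi_Q=i$ almost everywhere near $\Gamma_i$, and \eqref{loew} gives \eqref{wphi}.

Lemma \ref{simul} and \eqref{wphi} now yield $S\lesssim K^qS^{q/p}$. Since $1-q/p=1/t$, we conclude that $S^{1/t}\lesssim K^q$.
\end{proof}

We turn to the construction of extensions. The operator in the next lemma is a dyadic variant of the Whitney-type operator used in \cite{HKTb}.

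\begin{lemma}\label{lin}
If there is a volume weight $f$, then $|\partial\Omega|=0$. If in addition $1<q<p$ and $f\in L^t(\Omega)$, then there is a linear extension operator $E:M^{1,p}(\Omega)\to W^{1,q}(\R^n)$, independent of $p,q$ and $f$, with $\|E\|^q\lesssim\|f\|_t$.
\end{lemma}

\begin{proof}
Extend $f$ by zero. By \eqref{vw} and Lebesgue's differentiation theorem, $f\gtrsim1$ almost everywhere in $\overline\Omega$. Since $f=0$ on $\partial\Omega$, we get $|\partial\Omega|=0$.

Let $\mathcal W$ be a dyadic Whitney decomposition of $\R^n\setminus\overline\Omega$, with the usual partition of unity $(\phi_Q)$. Let $g\ge|u|$ be a Haj\l asz gradient of $u$. For $Q\in\mathcal W$ with $\ell(Q)\le\ell_0$, fix $Q^*\in\cD$ with $\ell(Q^*)=\ell(Q)$ and $\dist(Q,Q^*)\lesssim\ell(Q)$. Let $c_Q$ and $\gamma_Q$ be the means of $u$ and $g$ over $3Q^*\cap\Omega$. For the other $Q\in\mathcal W$, let $c_Q=\gamma_Q=0$. Define $Eu=u$ in $\Omega$ and $Eu=\sum_Qc_Q\phi_Q$ off $\overline\Omega$.

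We have $|c_Q|\le\gamma_Q$. Together with \eqref{haj}, this shows that $|c_P-c_Q|\lesssim\ell(Q)(\gamma_P+\gamma_Q)$ for adjacent $P,Q\in\mathcal W$. Hence
\[
\int_{\R^n\setminus\overline\Omega}\big(|Eu|^q+|\nabla Eu|^q\big)\lesssim\sum_{Q\in\mathcal W}\gamma_Q^q|Q| .
\]
Let $\lambda>0$. In each of the $3^n$ classes of Lemma \ref{lat}, take the maximal cubes $3R$, $R\in\cD$, over which the $\mu$-mean of $g$ exceeds $\lambda$. Every $Q\in\mathcal W$ with $\gamma_Q>\lambda$ lies in a fixed dilate of one of them. Therefore, by Lemma \ref{dil},
\[
\sum_{\gamma_Q>\lambda}|Q|\lesssim\sum_R|R|\lesssim\sum_R\nu(3R)\le3^n\nu(\{Mg>\lambda\}).
\]
Integration in $\lambda$, H\"older's inequality and Lemma \ref{lat} give
\[
\sum_{Q\in\mathcal W}\gamma_Q^q|Q|\lesssim\int_\Omega(Mg)^qf\lesssim\|f\|_t\|g\|_p^q .
\]
Also $\int_\Omega(|u|^q+|\nabla u|^q)\lesssim\int_\Omega g^qf\le\|f\|_t\|g\|_p^q$. If $u$ is Lipschitz, then $Eu$ is Lipschitz on $\R^n$, as in Whitney's theorem. As $|\partial\Omega|=0$, we then have the asserted bound for $\|Eu\|_{W^{1,q}(\R^n)}$. The general case follows from the density of Lipschitz functions.
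\end{proof}

\begin{lemma}\label{suf}
Let $1<q\le n-1$ and $p>q$. If a capacity weight $f$ satisfies \eqref{log}, then $\Omega$ is a Haj\l asz $(p,q)$-extension domain.
\end{lemma}

\begin{proof}
Let $g\ge|u|$ be a Haj\l asz gradient of $u$ with $\|g\|_p=1$. Setting $g=\infty$ on a null set, we may assume that \eqref{haj} holds for all $x,y\in\Omega$. We use Lipschitz truncation, as in \cite{H}. Let $Z=\{x:\dist(x,\Omega)\ge1\}$ and $F_j=\{x\in\Omega:g(x)\le2^j\}$ for $j\in\mathbb Z$. By McShane's theorem, there is a $2^{j+1}$-Lipschitz function $u_j$ on $\R^n$ with $|u_j|\le2^j$, $u_j=u$ on $F_j$ and $u_j=0$ on $Z$. The function $b_j=u_{j+1}-u_j$ is $2^{j+3}$-Lipschitz and vanishes on $A_j=\overline{F_j}\cup Z$. Moreover, $u=\sum_jb_j$ almost everywhere in $\Omega$.

Fix $j$, and let $\delta=\min\{1/(4\sqrt n),\ell_0/(1+\diam\Omega)\}$. Among the maximal dyadic cubes with $\ell(Q)\le\delta\dist(Q,A_j)$, let $\mathcal W_j$ consist of those that meet $\Omega$. These cubes belong to $\cD$ and cover $\Omega\setminus A_j$. Their triples miss $A_j$ and have bounded overlap, and $|b_j|\lesssim2^j\ell(Q)$ on $3Q$. By Lemma \ref{dil},
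\begin{equation}\label{sumw}
\sum_{Q\in\mathcal W_j}w(Q)\lesssim\nu(\{g>2^j\}).
\end{equation}
For $Q\in\mathcal W_j$, take a test function $0\le\varphi\le1$ for $C_q(Q\cap\Omega)$ with $\|\varphi\|^q_{W^{1,q}}\le2C_q(Q\cap\Omega)$, and let $\zeta_Q=\varphi\psi_Q$, with $\psi_Q$ a cut-off function as before. By the inequalities of H\"older and Sobolev, $\int_{3Q}\varphi^q\lesssim\ell(Q)^q\|\varphi\|_{q^*}^q\lesssim w(Q)$. Thus
\begin{equation}\label{zeta}
\int_{\R^n}\big(\zeta_Q^q+\ell(Q)^q|\nabla\zeta_Q|^q\big)\lesssim w(Q).
\end{equation}
The function $v_j=b_j\sup_{Q\in\mathcal W_j}\zeta_Q$ equals $b_j$ almost everywhere in $\Omega$. From \eqref{sumw}, \eqref{zeta} and the bounded overlap we get
\[
\|v_j\|_{W^{1,q}(\R^n)}\lesssim2^j\nu(\{g>2^j\})^{1/q}.
\]
Indeed, this bound holds uniformly when the supremum is taken over finite subfamilies, and it passes to the limit by weak compactness.

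The sum of these bounds over $j\le0$ is $\lesssim\nu(\Omega)^{1/q}$. For $j\ge1$ we have $|\{g>2^j\}|\le2^{-jp}$. Hence, by \eqref{log} and H\"older's inequality,
\[
\sum_{j\ge1}2^j\nu(\{g>2^j\})^{1/q}\le C\sum_{j\ge1}\frac{2^j|\{g>2^j\}|^{1/p}}j\le C\Big(\sum_{j\ge1}2^{jp}|\{g>2^j\}|\Big)^{1/p}\le C,
\]
with $C$ independent of $u$. So $\sum_jv_j$ is the desired extension.
\end{proof}

Our last lemma passes from capacity to volume. It uses the halving argument of \cite{HKTa}, as does \cite[Lemma 3.1]{KM}.

\begin{lemma}\label{vol}
Let $1<q\le n-1$ and $q<p<q^*$. If there is a capacity weight $f\in L^t(\Omega)$, then $D\in L^{qt/n}(\Omega)$.
\end{lemma}

\begin{proof}
The assumption $p<q^*$ means that $t>n/q$. Fix $\tau\in(n/q,t)$. Let $Q\in\cD$, $x\in Q\cap\Omega$ and $I=\int_{3Q}f^\tau d\mu$. Choose radii $\ell(Q)=r_0>r_1>\dots$ so that the balls $B_j=B(x,r_j)\subset3Q$ satisfy $\mu(B_j)=2^{-j}\mu(B_0)$. Then $r_j\to0$.

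Cover $B_j\cap\Omega$ by cubes of $\cD$ whose common side length is comparable to $r_{j-1}-r_j$ and whose triples lie in $B_{j-1}$. Summing Lemma \ref{dil}(ii) over these cubes and using H\"older's inequality, we obtain
\[
(r_{j-1}-r_j)^q\,C_q(B_j\cap\Omega)\lesssim\nu(B_{j-1})\lesssim I^{1/\tau}\mu(B_j)^{1-1/\tau}.
\]
Since $C_q(B_j\cap\Omega)\gtrsim\mu(B_j)^{1-q/n}$, it follows that
\[
(r_{j-1}-r_j)^q\lesssim I^{1/\tau}\big(2^{-j}\mu(3Q)\big)^{q/n-1/\tau}.
\]
The last exponent is positive. Taking $q$th roots and summing over $j$ gives $\ell(Q)^q\lesssim I^{1/\tau}\mu(3Q)^{q/n-1/\tau}$, that is,
\[
\Big(\frac{|Q|}{\mu(3Q)}\Big)^{q/n}\lesssim\Big(\frac I{\mu(3Q)}\Big)^{1/\tau}.
\]
Hence $D^{qt/n}\lesssim(M(f^\tau))^{t/\tau}$, which is integrable by Lemma \ref{lat}.
\end{proof}

\section{Proofs of the main theorems}

By definition, $\int_{3Q}D\,d\mu\ge|Q|$ for $Q\in\cD$. So if $D$ is integrable, then a constant multiple of $D$ is a volume weight, by Lemma \ref{dil}. By the same lemma, $D\lesssim Mf$ for every volume weight $f$.

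\begin{proof}[Proof of Theorem \ref{T1}]
The remarks above and Lemma \ref{lat} show that (b) and (c) are equivalent, with comparable norms. Lemma \ref{nec} shows that (a) implies (b), Lemma \ref{lin} shows that (b) implies (d), and (d) trivially implies (a). The same two lemmas give the estimates for the norm. The statements on Sobolev extension follow from the comparison of $W^{1,p}$ and $M^{1,p}$ in Section 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (a) follows from Lemmas \ref{nec} and \ref{vol}. If $f\in L^t(\Omega)$, then $\nu(A)\le\|f\|_t|A|^{q/p}$. So \eqref{log} holds with any $p_1>p$ in place of $p$, and (b) follows from Lemma \ref{suf}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Suppose that $\Omega$ is a Sobolev $(p,q)$-extension domain for all $1<q<p$. The inclusions hold because $W^{1,q}(\R^n)=M^{1,q}(\R^n)$. Let $q$ increase to $p$. Then $D$ is integrable to every finite power, by Theorem \ref{T1} if $p>n-1$ and by Theorem \ref{T2}(a) if $p\le n-1$.

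Conversely, given $q$, choose $q<p_0<p$. The inclusion $W^{1,p}(\Omega)\subset M^{1,p_0}(\Omega)$ is bounded by the closed graph theorem. Now apply Lemma \ref{lin} with the exponents $p_0,q$ and a multiple of $D$ as the weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Omega$ be a Haj\l asz $(p,q)$-extension domain. If $q>n-1$ or $p<q^*$, then $D\in L^1(\Omega)$ by Theorem \ref{T1} or Theorem \ref{T2}(a), and $|\partial\Omega|=0$ by Lemma \ref{lin}.

It remains to give an example when $1<q\le n-1$, so that $n\ge3$, and $p\ge q^*$. On a bounded domain $M^{1,p}\subset M^{1,q^*}$, so we may take $p=q^*$. Then $q/p=1-q/n$.

\smallskip
\emph{Step 1: the domain.} There is a dense polygonal path in $[0,2]^n$ whose consecutive segments $I_1,I_2,\dots$ have lengths $1,\frac12,\frac13,\dots$. Indeed, list a countable dense set of targets, each infinitely often. Step towards the current target until it is closer than the next step length, and then pass to the next target. Each stage ends because $\sum1/i=\infty$.

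Let $0<\epsilon<1/2$ and $a=1+\frac1{2n}$. For $i\ge1$ and $j\ge0$, put
\[
\ell_{ij}=2^{-j}/i,\qquad\rho_i=\epsilon2^{-i},\qquad\rho_{ij}=2^{-aj}\rho_i\le\epsilon\ell_{ij}.
\]
The \emph{beads of level $j$} on $I_i$ are the $2^j+1$ disjoint open balls of radius $\rho_{ij}$ whose centers divide $I_i$ into segments of length $\ell_{ij}$. Let $T_i$ be the union of all open balls of radius $b_i\le\rho_i$ centered on $I_i$. We take $b_i>0$ so small that $|T_i|\le\rho_i^n$ and $\kappa_i:=C_q(T_i)\le\rho_i^{n-q}$. A further smallness condition on $\kappa_i$ appears in Step 2.

Let $\Omega_i$ be the union of $T_i$ and all the beads on $I_i$, and let $\Omega=\bigcup_i\Omega_i$. This is a bounded domain. Since $a(n-q)>1$,
\begin{equation}\label{size}
|\Omega_i|\le C(n)\rho_i^n\quad\text{and}\quad C_q(\Omega_i)\lesssim\rho_i^{n-q}.
\end{equation}
Fix $\epsilon$ so small that this forces $|\Omega|<1$. As $[0,2]^n\subset\overline\Omega$, we have $|\partial\Omega|>0$.

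\smallskip
\emph{Step 2: a function satisfying \eqref{log}.} Let
\[
m_{ij}=\ell_{ij}^q\big(\rho_{ij}^{n-q}+\min\{\kappa_i,\ell_{ij}^{n-q}\}\big).
\]
Let $f_{ij}$ be constant, with integral $m_{ij}$, on each bead of level $j$ on $I_i$, and zero elsewhere. Define $f_i=\chi_{\Omega_i}+\sum_jf_{ij}$ and $f=\sum_if_i$. Then
\[
\|f_{ij}\|_n\lesssim2^{j/n}\ell_{ij}^q\rho_{ij}^{1-q}+2^{j/n}\ell_{ij}^q\rho_{ij}^{1-n}\min\{\kappa_i,\ell_{ij}^{n-q}\}.
\]
For $\sigma\in\{q,n\}$ we have
\[
2^{j/n}\ell_{ij}^\sigma\rho_{ij}^{1-\sigma}=i^{-\sigma}\rho_i^{1-\sigma}\,2^{j(\frac1n-1+\frac{\sigma-1}{2n})}\le i^{-\sigma}\rho_i^{1-\sigma}\,2^{-j/6}.
\]
The case $\sigma=q$ bounds the sum over $j$ of the first terms by $Ci^{-q}\rho_i^{1-q}$. By the case $\sigma=n$ and dominated convergence, the sum of the second terms tends to zero with $\kappa_i$. Also $\|\chi_{\Omega_i}\|_n\lesssim\rho_i\le i^{-q}\rho_i^{1-q}$. We may thus choose $b_i$ so that
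\[
\|f_i\|_n\lesssim i^{-q}\rho_i^{1-q}.
\]
Let $A\subset\Omega$ and $|A|=\delta^n>0$. By H\"older's inequality and \eqref{size},
\begin{align*}
\int_Af&\lesssim\sum_ii^{-q}\rho_i^{1-q}\min\{\delta,\rho_i\}^{n-1}\\
&=\delta^{n-q}\sum_ii^{-q}\min\Big\{\Big(\frac\delta{\rho_i}\Big)^{q-1},\Big(\frac{\rho_i}\delta\Big)^{n-q}\Big\}\lesssim\delta^{n-q}\log^{-q}(e+1/\delta).
\end{align*}
This is \eqref{log}. In particular, $f$ is integrable.

\smallskip
\emph{Step 3: a multiple of $f$ is a capacity weight.} Let $B$ be a ball of radius $r\le1/2$. We show that
\begin{equation}\label{goal}
r^qC_q(B\cap\Omega)\lesssim\int_{7B}f .
\end{equation}
We first consider an index $i\le1/r$ for which $\Omega_i$ meets $B$, and claim that
\begin{equation}\label{long}
r^qC_q(B\cap\Omega_i)\lesssim\int_{4B}f_i .
\end{equation}
The set $\Omega_i$ was defined as a union of balls centered on $I_i$. If $B$ meets one of these whose radius is at least $r$, then $|3B\cap\Omega_i|\gtrsim r^n\gtrsim r^qC_q(B)$, and \eqref{long} follows. Otherwise, those that meet $B$ are centered in $2B$ and contained in $3B$. Choose $j\ge0$ with $\ell_{ij}\le r<2\ell_{ij}$.

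For a bead of level $j'<j$ that meets $B$, the product of $r^q$ and its capacity is $\lesssim\ell_{ij'}^q\rho_{ij'}^{n-q}\le m_{ij'}$. So these beads together contribute $\lesssim\int_{3B}f_i$. For $j'\ge j$, at most $C2^{j'-j}$ beads of level $j'$ meet $B$. Since $a(n-q)>1$, these beads and $B\cap T_i$ contribute
\[
\lesssim r^q\Big(\sum_{j'\ge j}2^{j'-j}\rho_{ij'}^{n-q}+\min\{\kappa_i,r^{n-q}\}\Big)\lesssim m_{ij}.
\]
As $I_i$ meets $2B$, a bead of level $j$ lies in $4B$, and so $m_{ij}\le\int_{4B}f_i$. This proves \eqref{long}.

Next let $i$ be the least index greater than $1/r$ for which $\Omega_i$ meets $B$, if there is one. By \eqref{size}, the set $\bigcup_{i'\ge i}\Omega_{i'}$ has capacity $\lesssim\rho_i^{n-q}$. Let $k=\lfloor ri\rfloor$, so that $1\le k\le i/2$. The segment $I_i$ meets $2B$, and the path $I_{i-k}\cup\dots\cup I_i$ has length at most $2(k+1)/i\le4r$. Also $\rho_{i-k}<r$. Hence the beads of level $0$ on $I_{i-k}$ lie in $7B$, and
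\[
\int_{7B}f\ge m_{i-k,0}\ge i^{-q}2^{k(n-q)}\rho_i^{n-q}\gtrsim\Big(\frac{k+1}i\Big)^q\rho_i^{n-q}\ge r^q\rho_i^{n-q}.
\]
Together with the sum of the estimates \eqref{long}, this gives \eqref{goal}.

By Lemma \ref{dil}, a multiple of $f$ is a capacity weight, and it satisfies \eqref{log} by Step 2. Lemma \ref{suf} shows that $\Omega$ is a Haj\l asz $(q^*,q)$-extension domain, while $|\partial\Omega|>0$.
\end{proof}

\end{document}
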